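\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bl}{{\bf l}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Exact Selection Rules for Spinons and Spin Structure Factors
of Frustrated Heisenberg Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using reflection positivity we derive four exact selection rules for the
spinons in any symmetric $Z_2$ spin liquid, gapped or gapless, of the
$J_1$-$J_2$ model with $J_2\le J_1/2$. The rules leave 4 of the 64 symmetry
classes of Schwinger bosons and at most 17 of the 272 classes of fermionic
spinons. They exclude every $Z_2$ state whose mean-field amplitudes lie on
the $J_1$ and $J_2$ bonds only. We find the most general quadratic boson
Hamiltonian which is allowed, and calculate its static and dynamic spin
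structure factors.
\end{abstract}

\maketitle

A spin liquid has no order parameter, and it is recognized mainly by its
spin structure factors. A calculation of these functions starts from a
choice of the spinon Hamiltonian. Different choices give different
thresholds of the continuum and different critical behavior, and usually
one decides between them by comparing variational energies which are very
close. The purpose of the present work is to show that in a standard
frustrated model most of this choice is dictated by an exact inequality.

We consider spins $S=1/2$ on the square lattice with the Hamiltonian
\begin{equation}
\label{H}
H=\sum_{\rm NN}{\bf S}_\br\cdot{\bf S}_{\br'}
 +\alpha\sum_{\rm NNN}{\bf S}_\br\cdot{\bf S}_{\br'},
\qquad 0\le\alpha\le\tfrac12 .
\end{equation}
The nearest neighbor exchange $J_1$ is the unit of energy, and
$\alpha=J_2/J_1$.

Sushkov~\cite{Sushkov} assumed that this model enters a gapped liquid state
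at $\alpha\approx0.4$ and calculated the structure factors by Takahashi's
modified spin-wave theory~\cite{Takahashi}. He obtained a two-particle
continuum without a $\delta$-function, and asked whether this is a property
of the model or of the approximation. His quadratic Hamiltonian has the form
of a Schwinger boson theory~\cite{AA} with a $U(1)$ gauge group. Gauge
fluctuations are expected to confine the bosons of such a theory, and the
known way to keep them free is to reduce the gauge group to
$Z_2$~\cite{RS}. The $Z_2$ liquids are distinguished by the projective
symmetry group (PSG) of the spinon~\cite{Wen,WV,EH}. On the square lattice
Yang and Wang~\cite{YW} found 64 classes for bosons and selected six gapped
states as candidates for the model (\ref{H}). For fermions Wen~\cite{Wen}
found 272 classes. One of them, Z2A$zz$13, underlies the variational
calculations of the ground state and of the dynamic structure
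factor~\cite{Hu,FB,STS}. Numerical studies have reported a gapped liquid for
$0.41<\alpha<0.62$~\cite{Jiang}, a gapless liquid in a narrower window
containing $\alpha=1/2$~\cite{Hu,NI}, and no liquid at all~\cite{QQ}.

The closest earlier work is that of Zhang and Paul~\cite{ZP}. They used
reflection positivity to exclude the gapless Z2A$zz$13 liquid, seven related
nodal $Z_2$ states, and several other gapless liquids. Their argument rests
on the signs of power-law correlators of the low-energy fields, so it does
not apply to a gapped liquid. Here we apply the same inequality to a pair of
spinon strings. This restricts the PSG itself, and no information about the
spectrum is needed.

Let us recall the inequality~\cite{DLS,FILS,LS,ZP}. Let $M$ be the mirror
$(x,y)\to(1-x,y)$ and $\cT$ the time reversal. Their product $\Theta$ is an
antilinear map of operators, $\Theta(XY)=\Theta(X)\Theta(Y)$, with
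$\Theta({\bf S}_\br)=-{\bf S}_{M\br}$. We call the half-plane $x\le0$ left
and the half-plane $x\ge1$ right. Then
\begin{equation}
\label{split}
H=H_L+\Theta(H_L)-\sum_jC_j\Theta(C_j),
\end{equation}
where $H_L$ contains the left bonds, and $C_j$ runs over the components of
$\sqrt{1-2\alpha}\,{\bf S}_{0,y}$ and of
$\sqrt{\alpha}\,({\bf S}_{0,y}+{\bf S}_{0,y+1})$. On a torus with even sides
there are similar terms at the opposite cut. By the Trotter formula
$e^{-\beta H}$ is a limit of sums of terms $\Theta(X)X$ with left operators
$X$, and the trace of such a term is nonnegative. Therefore
\begin{equation}
\label{RP}
\langle\Theta(A)A\rangle\ge0
\end{equation}
for any operator $A$ built of left spins. By the ground state we mean a limit
of these Gibbs states at infinite size and zero temperature. It also obeys
(\ref{RP}).

We have to say precisely what is meant by a $Z_2$ liquid. In a deconfined
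phase without gauge fluxes the string attached to a spinon can be deformed
at will. A spinon together with its string can therefore be treated as an
operator, with the algebra and the symmetry of the mean-field spinon. We take
the following three properties as the definition. They are our only
assumptions about the ground state.

(a) {\it Spinons.} The spin operators belong to a larger algebra with even
and odd elements. Even elements act in the Hilbert space which local spin
operators generate from the ground state. Among the odd elements there are
left ones, which describe a spinon in the left half-plane with its string
running to $x=-\infty$, and similarly right ones. The left odd operators form
a linear space which is closed under multiplication by left spin operators
and contains an invertible element. They commute with right spin operators.
For a left odd $F$ and a right odd $G$,
\[
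FG=\zeta GF,
\]
where $\zeta=1$ for bosons and $\zeta=-1$ for fermions. A product of two left
odd operators, whose strings can be joined, is a left spin operator. It may
also be a strong limit of such operators, to which (\ref{RP}) extends by
continuity.

(b) {\it Symmetry.} The lattice symmetries and $\cT$ act on the larger
algebra and move the half-planes in the obvious way. They preserve the
averages, with complex conjugation for the antilinear ones. Every relation
between symmetries holds on the odd operators up to a sign. These signs
specify the symmetry class of the spinon~\cite{EH}. A mean-field ansatz
describes the liquid if its PSG has the same signs.

(c) {\it Clustering.} If $T$ is the translation by one site along $y$, then
$\langle X\,T^n(Y)\rangle\to\langle X\rangle\langle Y\rangle$ at
$n\to\infty$ for even $X$ and $Y$.

This is the usual description of a deconfined particle as a superselection
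sector which can be localized in a cone~\cite{BF,Naaijkens}. It is not
special to soluble models, since such sectors persist throughout a gapped
phase~\cite{CNN}. Note that we assume neither a gap nor weak interaction of
the spinons.

Now we can derive the selection rules. For a left odd operator $F$ consider
the amplitude for a spinon to cross the mirror line,
\begin{equation}
\label{K}
K(F)=\langle\Theta(F)F\rangle .
\end{equation}
First we show that it does not vanish identically. If it did, then by
polarization $\langle\Theta(F)G\rangle=0$ for all left odd $F$ and $G$. Take
an invertible $F_0$, and put $F=F_0B$, $G=F_0A$ with local left spin
operators $A$ and $B$. This gives
\[
\langle\,\Theta(F_0)F_0\;\Theta(B)A\,\rangle=0 .
\]
The products $\Theta(B)A$ span all local spin operators. Hence the even
operator $\Theta(F_0)F_0$ annihilates the ground state from the left. This is
impossible, because it is invertible. From now on we fix $F$ with
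$K(F)\ne0$.

By (b), $\Theta^2=\kappa=\pm1$ on odd operators. Applying $\Theta$ inside the
average (\ref{K}) we find
\begin{equation}
\label{real}
K(F)^*=\langle\Theta^2(F)\,\Theta(F)\rangle
=\kappa\langle F\,\Theta(F)\rangle=\kappa\zeta K(F).
\end{equation}
A single spinon operator is not built of spins, so (\ref{RP}) says nothing
directly about $K$. However it can be applied to a pair. Let $G$ be another
left odd operator, let $G_n=T^n(G)$, and put $A=FG_n$. By (a) this is an
admissible operator in (\ref{RP}). We take $n$ even, so that $T^n$ commutes
with $\Theta$ whatever the sign in the relation $\Theta T=\pm T\Theta$. Then
\[
\Theta(A)A=\Theta(F)\Theta(G_n)FG_n
=\zeta\,\Theta(F)F\;T^n\big(\Theta(G)G\big).
\]
This is a spinon loop which crosses the mirror line at two distant points.
At $n\to\infty$ its average factorizes by (c), and (\ref{RP}) becomes
\begin{equation}
\label{pair}
\zeta K(F)K(G)\ge0 .
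\end{equation}
For $G=F$ the left-hand side equals $\kappa|K(F)|^2$, according to
(\ref{real}). Therefore $\kappa=1$ and $\zeta K(F)^2=|K(F)|^2$.

Next let $g$ be a symmetry which maps the left half-plane to itself and
commutes with $\Theta$ on the spins. On odd operators
$\Theta g=\lambda\,g\Theta$ with $\lambda=\pm1$. Hence
\begin{equation}
\label{Kg}
K(g(F))=\lambda\big\langle g\big(\Theta(F)F\big)\big\rangle=
\begin{cases}
\lambda K(F), & g\ \text{linear},\\
\lambda K(F)^*=\lambda\zeta K(F), & g\ \text{antilinear}.
\end{cases}
\end{equation}
Substituting $G=g(F)$ in (\ref{pair}) we get $\lambda=1$ in the first case
and $\lambda=\zeta$ in the second.

Let $P$ be the mirror $(x,y)\to(x,-y)$ and $D$ the mirror $(x,y)\to(y,x)$.
The operation $\Theta'=D\Theta D^{-1}$ is the mirror $(x,y)\to(x,1-y)$
combined with time reversal. Taking $g=P$, $\cT$ and $\Theta'$ we arrive at
the main result. {\it In any liquid with the properties} (a)--(c) {\it the
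symmetries of the model} (\ref{H}) {\it act on the spinon so that}
\begin{equation}
\label{rules}
\Theta^2=1,\qquad \Theta P=P\Theta,\qquad
\Theta\cT=\zeta\,\cT\Theta,\qquad \Theta\Theta'=\zeta\,\Theta'\Theta .
\end{equation}
The same argument applies to any other mirror line passing between the
sites. It also shows that $\Theta$ commutes with spin rotations.

The four signs (\ref{rules}) are exactly those which cannot be read off at a
single site. Indeed, the space group is generated by the mirrors $P$, $D$,
$M$, with the defining relations
\[
P^2=D^2=M^2=(PD)^4=(PM)^2=(DM)^4=1 .
\]
Let us add $\cT$ and use $\Theta$ as a generator instead of $M$. The
relations then fall into two sets. The first set defines the group
$D_4\times Z_2$ generated by $P$, $D$ and $\cT$, which leaves the origin in
place. The second set consists of the four relations appearing in
(\ref{rules}).

Suppose that the action of $D_4\times Z_2$ on the spinon operators at the
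origin is given. This fixes the signs of the first set, and (\ref{rules})
fixes the others. We can choose the gauge in which the spinon operators at
each site are the images of those at the origin under a fixed product of
generators. In this gauge the action of every generator at every site follows
from the relations. So {\it each action of the symmetry at one site extends
to at most one allowed PSG}.

It remains to count the actions at one site. For Schwinger bosons
$b_\mu$, $\mu=\uparrow,\downarrow$, the gauge group is $U(1)$. By a choice of
phase $\cT(b)=\epsilon b$, where $(\epsilon b)_\uparrow=b_\downarrow$ and
$(\epsilon b)_\downarrow=-b_\uparrow$. Each of $P$ and $D$ multiplies $b$ by
a phase whose square is $\pm1$. Up to an irrelevant sign this phase is $1$
or $i$, so there are four possibilities.

For fermions $f_\mu$ the gauge group is $SU(2)$. Time reversal is a gauge
transformation times the antilinear map $f_\mu\to f^\dagger_\mu$, which
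commutes with the gauge group. Hence an action at one site is a homomorphism
of $D_4\times Z_2$ into $SU(2)/\{\pm1\}=SO(3)$, taken up to conjugation. If
its image is abelian, it is an unordered triple of characters with product
one. There are eight characters, all real, so there are 64 ordered triples
and $(64+3\cdot8+2)/6=15$ unordered ones. Otherwise it is one of the two
two-dimensional irreducible representations, supplemented by its
determinant. This gives 17 possibilities.

Thus {\it at most 4 bosonic and 17 fermionic classes are allowed}. The known
totals, $64=2^4\cdot4$ and $272=2^4\cdot17$, agree with this count: the rules
select one combination of four signs out of sixteen.

Let us see what this means for the states which have actually been proposed.
Both statistics can be treated together. Let $\chi_i(0)$, $i=1,\dots,4$, be
the Hermitian and anti-Hermitian parts of the two spinon operators at the
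origin, normalized equally and made Hermitian. The operations of the type
$\Theta$ and $\Theta'$, for all lines passing between the sites, generate a
group in which exactly one element takes the origin to a given site $\br$.
We define $\chi_i(\br)$ as the image of $\chi_i(0)$ under this element. It is
fixed up to a sign common to all $i$, and it transforms under spin rotations
in the same way as $\chi_i(0)$. A singlet term of the mean-field Hamiltonian
on a bond is
\begin{equation}
\label{bond}
\sqrt{\zeta}\,\sum_{ij}w_{ij}\,\chi_i(\br)\chi_j(\br'),
\end{equation}
with a real matrix $w$ which commutes with spin rotations. Such matrices form
the algebra of quaternions. Each of them is a multiple of the unit matrix
plus an antisymmetric matrix.

Nearest neighbors are exchanged by an operation of the type $\Theta$. Since
$\Theta^2=1$, it takes $\chi(\br)$ to $\pm\chi(\br')$ and $\chi(\br')$ to
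$\pm\chi(\br)$ with the same sign. Complex conjugation of $\sqrt\zeta$ gives
a factor $\zeta$, and restoring the order of the operators gives another one.
So $w$ is replaced by $w^T$. Next nearest neighbors are exchanged by the
linear operation $\Theta\Theta'$ about the center of their plaquette. By
(\ref{rules}) its square is $\zeta$. This factor again cancels the one from
reordering, and $w$ is replaced by $w^T$. In both cases the invariance of the
Hamiltonian requires $w_{ij}\propto\delta_{ij}$.

A gauge transformation at the origin is an orthogonal rotation of $\chi(0)$.
The same rotation applied to all $\chi(\br)$ is a gauge transformation on the
whole lattice, and it leaves all these bond terms unchanged. The on-site term
is proportional to $\sum_i\chi_i^2$ for bosons. For fermions it is given by
one antisymmetric quaternion, the same up to sign at all sites. In either
case at least a $U(1)$ group of the rotations survives, so the gauge group is
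not $Z_2$.

We conclude that {\it no $Z_2$ liquid which has an ansatz with only on-site,
$J_1$ and $J_2$ terms can be the ground state of the model} (\ref{H}). This
covers every $Z_2$ solution of the usual mean-field equations of the model,
with bosons or with fermions. In particular it excludes all six gapped states
of Ref.~\cite{YW}. It also excludes the whole class Z2A$zz$13, gapped or
gapless, since this class has such an ansatz~\cite{Wen,STS}. The last case is
easy to check directly. With real nearest neighbor hopping and real
$d_{x^2-y^2}$ and $d_{xy}$ pairing, the symmetry is
$\Theta(f_{\br\mu})=(-1)^{x+y}f^\dagger_{M\br,\mu}$, and $\Theta^2=-1$. For
the gapless state this agrees with Ref.~\cite{ZP}.

We now turn to the bosonic states which are allowed. Put
$s_\br=(-1)^{x+y}$ and define
\begin{equation}
\label{four}
\begin{aligned}
\Theta(b_\br)&=s_\br\,\epsilon b_{M\br}, &
\cT(b_\br)&=\epsilon b_\br,\\
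P(b_\br)&=(is_\br)^m\,b_{P\br},\qquad &
D(b_\br)&=(is_\br)^n\,b_{D\br},
\end{aligned}
\end{equation}
with $m,n=0,1$. Using $s_{M\br}=-s_\br$ and $\epsilon^2=-1$ one finds that
$\Theta'$ acts by the same formula as $\Theta$, and that (\ref{rules}) holds
with $\zeta=1$. The relations between $P$, $D$ and $\cT$ hold up to signs.
So all four possibilities occur, and (\ref{four}) is the complete list.

The general quadratic singlet Hamiltonian is
\begin{equation}
\label{Hreal}
H_b=\sum_{\br\br'}\Big[h_{\br\br'}\sum_\mu b^\dagger_{\br\mu}b_{\br'\mu}
+\big(g_{\br\br'}\,b_{\br\uparrow}b_{\br'\downarrow}+{\rm H.c.}\big)\Big],
\qquad g_{\br'\br}=-g_{\br\br'} .
\end{equation}
Time reversal makes $h$ and $g$ real, and then $h$ is symmetric. Let
$e=s_\br s_{\br'}$, and call a bond even or odd according to the sign of $e$.
By (\ref{four}), the amplitude on the image of a bond is the original
amplitude times the following factor:
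\begin{equation}
\label{table}
\begin{array}{c|cccc}
 & \ M\ & P & D & \text{unit translation}\\ \hline
h & e & e^m & e^n & e^{m+1}\\
g & e & \ (-e)^m\ & \ (-e)^n\ & (-1)^me^{m+1}
\end{array}
\end{equation}
The mirror $x\to-x$ is $DPD$ and has the same factor as $P$. The last column
is obtained by combining it with $M$. It also follows that the inversion
$\br\to-\br$ has the factor one.

The ends of a bond are exchanged by the inversion followed by the translation
by $\br+\br'$. For an even bond the factor of this operation is one, and for
an odd bond it is given by the last column of (\ref{table}). It must be $+1$
for $h$ and $-1$ for $g$. Hence pairing on even bonds is forbidden, and
hopping on odd bonds is possible only for $m=1$.

Three kinds of terms remain. The hopping on even bonds, including the on-site
term, has the full symmetry of the lattice. The pairing on odd bonds is
$g_{\br,\br+\bl}=s_\br g(\bl)$, where $g(\bl)$ has the full point symmetry.
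The hopping on odd bonds is translation invariant, changes sign under
$l_x\to-l_x$ and under $l_y\to-l_y$, and has parity $(-1)^n$ under
$l_x\leftrightarrow l_y$. In momentum representation, with $\bQ=(\pi,\pi)$,
\begin{equation}
\label{Hk}
H_b=\sum_\bk\Big[(A_\bk+t_\bk)\sum_\mu b^\dagger_{\bk\mu}b_{\bk\mu}
+\gamma_\bk\big(b_{\bk\uparrow}b_{\bQ-\bk,\downarrow}+{\rm H.c.}\big)\Big].
\end{equation}
Here the sum is over the full Brillouin zone. The real functions $A_\bk$ and
$\gamma_\bk$ have the symmetry of the square, and
\[
A_{\bk+\bQ}=A_\bk,\qquad \gamma_{\bk+\bQ}=-\gamma_\bk,\qquad
t_{\bk+\bQ}=-t_\bk .
\]
The function $t_\bk$ is odd in $k_x$ and odd in $k_y$.

At $t_\bk=0$ the Hamiltonian is invariant under
$b_\br\to e^{i\varphi s_\br}b_\br$. Only $t_\bk$ can reduce this gauge group
to $Z_2$. The shortest bond which can carry this hopping is $\bl=(2,1)$, and
it gives
\begin{equation}
\label{tk}
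t_\bk\propto\sin2k_x\sin k_y+(-1)^n\sin k_x\sin2k_y .
\end{equation}
So {\it exactly two classes of Schwinger boson mean-field $Z_2$ states obey
the selection rules}, namely $m=1$, $n=0,1$. The two classes with $m=0$ have
no quadratic term which breaks the $U(1)$ group. On the $J_1$ and $J_2$ bonds
all four classes have only nearest neighbor pairing with zero flux and next
nearest neighbor hopping. These are precisely the terms of the modified
spin-wave Hamiltonian of Ref.~\cite{Sushkov}.

The structure factors of (\ref{Hk}) can now be calculated. Put
$E_\bk=\sqrt{A_\bk^2-\gamma_\bk^2}$. The state is stable and gapped if
$A_\bk>|\gamma_\bk|$ and $E_\bk>|t_\bk|$. The hopping enters each pair of
modes as $t_\bk(b^\dagger_{\bk\uparrow}b_{\bk\uparrow}
-b^\dagger_{\bQ-\bk,\downarrow}b_{\bQ-\bk,\downarrow})$, which commutes with
the other terms. Therefore the Bogoliubov transformation
\begin{equation}
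\label{Bog}
\begin{gathered}
b_{\bk\uparrow}=u_\bk c_\bk+v_\bk d^\dagger_\bk,\qquad
b_{\bQ-\bk,\downarrow}=u_\bk d_\bk+v_\bk c^\dagger_\bk,\\
u_\bk^2-v_\bk^2=1,\qquad u_\bk^2+v_\bk^2=A_\bk/E_\bk,\qquad
2u_\bk v_\bk=-\gamma_\bk/E_\bk
\end{gathered}
\end{equation}
does not depend on $t_\bk$. The energies of $c_\bk$ and $d_\bk$ are
$E_\bk+t_\bk$ and $E_\bk-t_\bk$. On a lattice of $N$ sites the operator
$S^z_\bq=N^{-1/2}\sum_\br e^{i\bq\cdot\br}S^z_\br$ acts on the ground state as
\[
S^z_\bq|0\rangle=\frac1{2\sqrt N}\sum_\bk
(u_{\bk+\bq}v_\bk-u_\bk v_{\bk+\bq})\,
c^\dagger_{\bk+\bq}d^\dagger_\bk|0\rangle .
\]
The square of the bracket is $W_{\bk\bq}/2$, where
\[
W_{\bk\bq}=\frac{A_\bk A_{\bk+\bq}-\gamma_\bk\gamma_{\bk+\bq}}
{E_\bk E_{\bk+\bq}}-1 .
\]
The ground state is a singlet, so the three spin components contribute
equally. The dynamic and static structure factors at zero temperature are
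\begin{eqnarray}
\label{Sdyn}
S(\omega,\bq)&=&\frac3{8N}\sum_\bk W_{\bk\bq}\,
\delta\big(\omega-E_\bk-E_{\bk+\bq}+t_\bk-t_{\bk+\bq}\big),\\
\label{Sstat}
S(\bq)&=&\frac3{8N}\sum_\bk W_{\bk\bq}.
\end{eqnarray}
At $t_\bk=0$ these are the zero temperature formulas of Ref.~\cite{Sushkov},
multiplied by the familiar factor $3/2$ of the Schwinger boson
theory~\cite{AA}. The new point is that (\ref{Sdyn}) and (\ref{Sstat}) cover
every allowed quadratic boson Hamiltonian, with amplitudes of any range.

The static factor does not contain the term which produces the $Z_2$ order.
In the dynamic factor this term shifts the energies, but it vanishes on both
axes of the Brillouin zone. At small $k$ it is of order $k_xk_y$ for $n=0$,
and of order $k_xk_y(k_x^2-k_y^2)$ for $n=1$. Suppose that the band minimum
$\nu$ is at $\bk=0$, as in Ref.~\cite{Sushkov}. Then there is a degenerate
minimum at $\bk=\bQ$, and the continuum starts at the same energy $2\nu$ at
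$\bq=\bQ$ and at $\bq\to0$. This is not so for a general symmetric ansatz. In
the state $Z_2[0,0]$ of Ref.~\cite{YW} the nearest neighbor hopping splits
the two minima and leads to a transition with dynamic exponent $z=2$. The
rules (\ref{rules}) forbid this splitting.\\

{\bf Discussion}\\
We have shown that reflection positivity determines the PSG of a spinon from
its symmetry at a single site. This removes the $Z_2$ states usually proposed
for the $J_1$-$J_2$ model at $\alpha\le1/2$, including the gapped ones. It
leaves two classes of mean-field boson states, with the structure factors
(\ref{Sdyn}) and (\ref{Sstat}). The signs in (\ref{rules}) cannot change
inside a phase. So the rules also hold at $\alpha>1/2$ in any liquid phase
which extends to $\alpha\le1/2$. The derivation of (\ref{rules}) uses only
(\ref{RP}) and (a)--(c), and it applies to other square lattice models which
obey (\ref{RP}).

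The argument has well known relatives. Positivity of reflection symmetric
loops is behind Lieb's solution of the flux phase problem~\cite{Lieb}, and
Jaffe and Pedrocchi~\cite{JP} applied it to topologically ordered states. The
first relation in (\ref{rules}) is a lattice analog of the connection between
positivity, PCT symmetry and statistics in relativistic field
theory~\cite{GL}.

The advantage of the method is that it needs no small parameter and no
knowledge of the spectrum. Its limitation is that the properties (a)--(c)
define the liquid and are not derived from (\ref{H}). We also stress the
different status of our results. The rules (\ref{rules}) and the lists of
classes are exact consequences of (a)--(c). The formulas (\ref{Sdyn}) and
(\ref{Sstat}) are exact for the Hamiltonian (\ref{Hk}), but for the spin
model they neglect the interaction of spinons, as do the formulas of
Ref.~\cite{Sushkov}. Two questions remain open.\\
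1) Is one of the allowed liquids actually the ground state at some $\alpha$?\\
2) If it is, does the vector channel contain a $\delta$-function?\\
The present argument cannot answer the first question negatively. The
Hamiltonian (\ref{Hk}) with only an on-site term and nearest neighbor pairing
has the form (\ref{split}), and it is invariant under all four groups
(\ref{four}). On the other hand, the hopping (\ref{tk}) lives on bonds which
are absent in (\ref{H}), so it would have to be generated by fluctuations.
For a variational search the two states (\ref{tk}) are the bosonic candidates
to try. As to the second question, a purely two-spinon spectrum is compatible
with the rules, but it cannot be justified by a $Z_2$ ansatz on the $J_1$ and
$J_2$ bonds. Whether the residual interaction in the allowed states binds two
spinons is a dynamical problem which we have not solved.

\begin{thebibliography}{99}
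\bibitem{Sushkov} O. P. Sushkov, arXiv:cond-mat/9602150 (1996).
\bibitem{Takahashi} M. Takahashi, Phys. Rev. B {\bf 40}, 2494 (1989).
\bibitem{AA} D. P. Arovas and A. Auerbach, Phys. Rev. B {\bf 38}, 316 (1988).
\bibitem{RS} N. Read and S. Sachdev, Phys. Rev. Lett. {\bf 62}, 1694 (1989);
{\bf 66}, 1773 (1991).
\bibitem{Wen} X.-G. Wen, Phys. Rev. B {\bf 65}, 165113 (2002).
\bibitem{WV} F. Wang and A. Vishwanath, Phys. Rev. B {\bf 74}, 174423 (2006).
\bibitem{EH} A. M. Essin and M. Hermele, Phys. Rev. B {\bf 87}, 104406 (2013).
\bibitem{YW} X. Yang and F. Wang, Phys. Rev. B {\bf 94}, 035160 (2016),
arXiv:1507.07621.
\bibitem{Hu} W.-J. Hu, F. Becca, A. Parola, and S. Sorella, Phys. Rev. B
{\bf 88}, 060402(R) (2013).
\bibitem{FB} F. Ferrari and F. Becca, Phys. Rev. B {\bf 98}, 100405(R) (2018).
\bibitem{STS} H. Shackleton, A. Thomson, and S. Sachdev, Phys. Rev. B
{\bf 104}, 045110 (2021).
\bibitem{Jiang} H.-C. Jiang, H. Yao, and L. Balents, Phys. Rev. B {\bf 86},
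024424 (2012).
\bibitem{NI} Y. Nomura and M. Imada, Phys. Rev. X {\bf 11}, 031034 (2021).
\bibitem{QQ} X. Qian and M. Qin, Phys. Rev. B {\bf 109}, L161103 (2024).
\bibitem{ZP} Y. Zhang and N. Paul, {\it Exact Constraints on Frustrated
Quantum Magnets from Reflection Positivity}, arXiv:2612.29534 (2026).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18},
335 (1978).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. {\bf 62}, 1 (1978).
\bibitem{LS} E. T. Tomboulis, Phys. Rev. Lett. {\bf 68}, 3100 (1992);
E. H. Lieb and P. Schupp, {\it ibid.} {\bf 83}, 5362 (1999).
\bibitem{BF} D. Buchholz and K. Fredenhagen, Commun. Math. Phys. {\bf 84}, 1
(1982).
\bibitem{Naaijkens} P. Naaijkens, Rev. Math. Phys. {\bf 23}, 347 (2011).
\bibitem{CNN} M. Cha, P. Naaijkens, and B. Nachtergaele, Commun. Math. Phys.
{\bf 373}, 219 (2020).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 73}, 2158 (1994).
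\bibitem{JP} A. Jaffe and F. L. Pedrocchi, {\it Topological Order and
Reflection Positivity}, arXiv:1310.5370 (2013).
\bibitem{GL} D. Guido and R. Longo, Commun. Math. Phys. {\bf 172}, 517 (1995).
\end{thebibliography}

\end{document}
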